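\documentclass{article}

\usepackage{amssymb, amsmath, amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{exm}[thm]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\cov}{\operatorname{covol}}
\newcommand{\Hess}{\operatorname{Hess}}

\begin{document}

\title{Curvature Prevents Period Collapse\\ in Dimensions Two and Three}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For a convex body $K\subset\R^d$, let $i_K(n)=\#(nK\cap\Z^d)$. This function of the positive integer $n$ can be a polynomial when $K$ is a non-integral, or even an irrational, polytope. We show that it is never a quasi-polynomial when $d\in\{2,3\}$ and $K$ has a real-analytic boundary of positive curvature. In fact, $i_K(n)-\vol(K)n^d$ is then not bounded below by any multiple of $n^{(d-1)/2}$, and the Ehrhart series has the unit circle as a natural boundary. In the plane a smooth boundary suffices, and in space so does a smooth boundary that meets every rational quadric in a set of area zero. The 3-dimensional case rests on an equidistribution theorem for rational points near a surface, which we deduce from Ratner's measure classification.
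\end{abstract}

\section{Introduction}

A \emph{convex body} is a compact convex set $K\subset\R^d$ with nonempty interior. Its \emph{Ehrhart function} and its \emph{discrepancy} are
\[
i_K(n)=\#(nK\cap\Z^d)\qquad\text{and}\qquad \Delta(n)=i_K(n)-\vol(K)\,n^d ,
\]
where $n$ is a positive integer.

By Ehrhart's theorem (\cite{ehrhart}), $i_K$ is a polynomial for an integral polytope and a quasi-polynomial for a rational one. Neither statement has a converse. McAllister and Woods (\cite{mw}) found rational triangles of every denominator with polynomial Ehrhart function, an instance of what they called \emph{period collapse}. Cristofaro-Gardiner, Li, and Stanley (\cite{cgls}) found irrational triangles with the same property, and Le (\cite{le}) gave further irrational polygons. Following \cite{cgls}, we regard it as an extreme form of period collapse when a body that is not a rational polytope has a quasi-polynomial Ehrhart function.

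All of these examples keep one of Ehrhart's hypotheses: their boundaries are piecewise flat. Can period collapse occur for a curved body? Can the Ehrhart function of such a body at least satisfy a linear recurrence? How small can its discrepancy be? We address these questions in dimensions 2 and 3.

We call $K$ an \emph{oval} if $\partial K$ is of class $C^\infty$ and has positive Gaussian curvature everywhere. The origin need not lie in $K$. For an oval containing the origin in its interior, and a \emph{real} dilation factor $t$, the following facts are classical.
\begin{enumerate}
\item $\Delta(t)=O(t^{d-2+2/(d+1)})$. This bound also holds for all translates of $K$.
\item If $d=2$, then $\Delta(t)\le -c\,t^{1/2}(\log t)^{1/4}$ for arbitrarily large $t$.
\item If $d=3$, then $\Delta(t)\le -c\,t(\log t)^{1/3}$ for arbitrarily large $t$.
\end{enumerate}
Here $c>0$. Fact (1) is due to Hlawka (\cite{hlawka}). Fact (2) is due to Hardy (\cite{hardy}) for the disc, and (2) and (3) are due to Nowak (\cite{nowak1,nowak2}) in general. Lower bounds of this kind do not rule out period collapse, because an oscillation in $t$ may be invisible at the integers. Example \ref{cube} is a body whose discrepancy has order $t^{d-1}$ and yet vanishes at every positive integer.

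In Section \ref{smoothing}, we set up the Fourier expansion of $\Delta$. In Section \ref{plane}, we prove (Theorem \ref{2d}) that (2) holds along the integers for every planar oval. Section \ref{space} contains the main result (Theorem \ref{3d}): for every real-analytic oval in $\R^3$,
\[
\liminf_{n\to\infty}\frac{\Delta(n)}{n}=-\infty .
\]
The same holds for every oval whose boundary meets each rational quadric in a set of area zero. Consequently (Corollary \ref{natural}), none of these bodies exhibits period collapse, and their Ehrhart functions satisfy no linear recurrence with polynomial coefficients. The latter property was proved in \cite{cgls} for certain irrational triangles.

Dimension 3 is the critical case. There the oscillation that we wish to detect has size $n$, and so does the expected number of lattice points within distance $1/n$ of $\partial(nK)$. We must show that these points do not cancel the oscillation, and an upper bound for their number is not enough. Huang's asymptotic formula for rational points near a hypersurface (\cite{huang}) stops just short of this scale. At this scale, Smith (\cite{smith}) used Ratner's theorems to obtain a sharp lower bound for hypersurfaces other than rational quadrics. In Section \ref{near}, we prove an asymptotic formula for positively curved surfaces (Theorem \ref{equi}), in which the denominators may be twisted by an arbitrary additive character. The proof attaches a lattice to each point of the surface, as in Elkies' work (\cite{elkies}). It then uses the height functions of Eskin, Margulis, and Mozes (\cite{emm}) and a version of the linearization method of Dani and Margulis (\cite{dm}).

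We do not treat dimensions $d\ge4$. In dimension 3, we leave open some non-analytic ovals, all of which share a set of positive area with a rational quadric.

\section{Smoothing and Resonance}\label{smoothing}

Let $K$ be an oval in $\R^d$, with $d\in\{2,3\}$. Constants may depend on $K$. Write $e(x)=e^{2\pi ix}$. For $\xi\ne0$, let $h(\xi)=\max_{x\in K}\xi\cdot x$, let $\kappa(\xi)$ be the Gaussian curvature at the point where this maximum is attained, and put
\[
b_\xi=\pi^{-1}\kappa(\xi)^{-1/2}|\xi|^{-(d+1)/2}.
\]
The Fourier transform of the indicator function $1_K$ satisfies (\cite{herz,hlawka})
\[
\widehat{1_K}(\xi)+\widehat{1_K}(-\xi)=\sum_\pm b_{\pm\xi}\cos\Big(2\pi h(\pm\xi)-\frac{(d+1)\pi}{4}\Big)+O\big(|\xi|^{-(d+3)/2}\big).
\]

Fix a smooth radial function $\rho\ge0$, supported in the unit ball, with $\int\rho=1$ and $\hat\rho\ge0$. For $0<\delta<1$, put $\rho_\delta(x)=\delta^{-d}\rho(x/\delta)$ and
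\[
\Delta_\delta(n)=\sum_{a\in\Z^d}(1_{nK}*\rho_\delta)(a)-\vol(K)\,n^d .
\]
Only lattice points near the boundary are affected by the smoothing, so
\begin{equation}\label{tail}
|\Delta(n)-\Delta_\delta(n)|\le\#\{a\in\Z^d:\dist(a,n\,\partial K)\le\delta\}.
\end{equation}
Poisson summation gives the following, with $k$ running over $\Z^d\setminus\{0\}$:
\begin{align}
\Delta_\delta(n)&=-\sqrt n\sum_k b_k\hat\rho(\delta k)\cos\Big(2\pi nh(k)+\frac\pi4\Big)+O(n^{-1/2}) &&(d=2),\label{exp2}\\
\Delta_\delta(n)&=-n\sum_k b_k\hat\rho(\delta k)\cos\big(2\pi nh(k)\big)+O\big(\log(2/\delta)\big) &&(d=3).\label{exp3}
\end{align}

Since $n$ is an integer, only the frequencies $h(k)$ modulo 1 matter, and infinitely many of them may interfere with a given one. We will control this interference by positivity. Call a finite sum $V(n)=\sum_{\theta\in\R/\Z}\hat V(\theta)e(n\theta)$ \emph{admissible} if $\hat V(\theta)=\hat V(-\theta)\ge0$ for all $\theta$. Then $\sum_\theta\hat V(\theta)=V(0)$.

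In the spirit of the resonance arguments used for real dilations (compare \cite{sound}), we weight $n$ by the Riesz product
\[
W(n)=\prod_{0<|k|\le J}\big(1+\cos2\pi nh(k)\big),
\]
where $J\ge1$ is a parameter. Let $W_k$ be the same product with the factor of index $k$ left out. Both $W$ and $W_k$ are nonnegative and admissible, $\hat W(0)\ge1$, and
\begin{equation}\label{riesz}
W\le2W_k,\qquad \hat W(\theta)\ge\tfrac12\hat W_k\big(\theta-h(k)\big)\qquad(0<|k|\le J).
\end{equation}

\section{The 2-dimensional Case}\label{plane}

In the plane, a known upper bound is enough to control \eqref{tail}. Vaughan and Velani (\cite{vv}, Theorem 1) proved the following. Suppose that $f''$ is continuous and nonzero on a compact interval $I$, and that $0<\delta<1/2$. Then the number of integer triples $(n,m,l)$ with $1\le n\le Q$, $m/n\in I$, and $|l-nf(m/n)|<\delta$ is $O(\delta Q^2+\delta^{-1/2}Q)$.

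\begin{thm}\label{2d}
For every oval $K\subset\R^2$, there is a $c>0$ such that
\[
\Delta(n)\le-c\,n^{1/2}(\log n)^{1/4}
\]
for infinitely many integers $n$.
\end{thm}

\begin{proof}
Let $N$ be large, and put $w_n=n^{-1/2}e^{-n/N}$ and $\delta=N^{-2/3}$. Take $J$ to be a small constant times $\sqrt{\log N}$, so that $W(0)\le N^{1/10}$.

For $|\theta|\le1/2$, let $z=1/N-2\pi i\theta$. The standard expansion of the polylogarithm gives $\sum_{n\ge1}n^{-1/2}e^{-nz}=\sqrt{\pi}\,z^{-1/2}+O(1)$. Since $|\arg z^{-1/2}|<\pi/4$, the number $\Phi(\theta)=\sqrt\pi\operatorname{Re}(e^{i\pi/4}z^{-1/2})$ is nonnegative. Extend $\Phi$ periodically from $(-1/2,1/2]$. For every admissible $V$ and every real $\gamma$, we get
\begin{equation}\label{kernel}
\sum_{n\ge1}w_nV(n)\cos\Big(2\pi n\gamma+\frac\pi4\Big)=\sum_\theta\hat V(\theta)\Phi(\gamma-\theta)+O\big(V(0)\big),
\end{equation}
and every term of the sum on the right is nonnegative.

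Let $Z=\sum_n w_nW(n)$. Taking $V=W$ and $\gamma=0$ in \eqref{kernel}, and using $\Phi(0)=\sqrt{\pi N/2}$, we find that $Z\gg\sqrt N$. If $0<|k|\le J$, then \eqref{riesz} and \eqref{kernel} give
\[
\sum_\theta\hat W(\theta)\Phi\big(h(k)-\theta\big)\ge\frac12\sum_\theta\hat W_k(\theta)\Phi(-\theta)\ge\frac{Z}{4\sqrt2}-O\big(W(0)\big).
\]
We use this estimate for $|k|\le J$ in \eqref{exp2}, and only nonnegativity for the other $k$. Since $\sum_{|k|\le J}b_k\hat\rho(\delta k)\gg J^{1/2}$ and $\sum_kb_k\hat\rho(\delta k)\ll\delta^{-1/2}$, the result is
\[
\sum_nw_nW(n)\frac{\Delta_\delta(n)}{\sqrt n}\le-c_1J^{1/2}Z+O\big(W(0)N^{1/3}\big)
\]
for some $c_1>0$.

Next, cover $\partial K$ by finitely many graphs and apply the bound of Vaughan and Velani to \eqref{tail}. Summing over powers $Q$ of 2, we see that replacing $\Delta_\delta$ by $\Delta$ changes the left side by
\[
\ll W(0)\sum_Q e^{-Q/N}\big(\delta Q+\delta^{-1/2}\big)\ll W(0)N^{1/3}\log N=o(Z).
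\]
The terms with $n>N^2$ are negligible. Hence some $n\le N^2$ satisfies $\Delta(n)/\sqrt n\le-c_2(\log N)^{1/4}$, with $c_2>0$ independent of $N$. These $n$ must tend to infinity with $N$, and the theorem follows.
\end{proof}

\section{Rational Points Near a Surface}\label{near}

Let $B\subset\R^2$ be an open disc. Let $f$ be a $C^\infty$ function with positive definite Hessian on a neighborhood of $\overline B$. For a continuous function $F$ of compact support on $(0,\infty)\times B\times\R$, and for real $\theta$, define
\[
S_N(F,\theta)=\frac1{N^2}\sum_{n\ge1}\ \sum_{m\in\Z^2}\ \sum_{l\in\Z}
F\Big(\frac nN,\ \frac mn,\ N\big(l-nf(m/n)\big)\Big)\,e(n\theta)
\]
and
\[
I(F)=\int\tau^2F(\tau,u,\sigma)\,d\tau\,du\,d\sigma .
\]
A \emph{rational quadric} is the zero set in $\R^3$ of a nonzero polynomial of degree at most 2 with rational coefficients.

\begin{thm}\label{equi}
As $N\to\infty$, the following hold.
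\begin{enumerate}
\item $S_N(F,\theta)$ is bounded.
\item If $\theta$ is irrational, then $S_N(F,\theta)\to0$.
\item If $\theta$ is rational and the graph of $f$ meets every rational quadric in a set of area zero, then $S_N(F,\theta)\to c(\theta)I(F)$. Here $c(\theta)$ does not depend on $F$, and $c(0)=1$.
\end{enumerate}
\end{thm}

We begin by attaching a lattice to each $u\in B$. Use coordinates $(t,x,y)\in\R\times\R^2\times\R$ on $\R^4$, with basis $e_t,e_1,e_2,e_y$. For $R>0$ and $s\in\R^2$, put
\[
a_R(t,x,y)=(t/R,\,x,\,Ry),\qquad U_s(t,x,y)=\big(t,\ x-ts,\ y-s\cdot x+\tfrac12t|s|^2\big).
\]
These maps preserve $q_0=2ty-|x|^2$, and the $U_s$ form a unipotent group $U$. Let $T(u)$ be the positive square root of $\Hess f(u)$, and let $\gamma(u)=(\det T(u))^{-1/4}$. For real $N\ge1$, define $g_N(u)\in\SL_4(\R)$ by
\[
g_N(u)(n,m,l)=\gamma(u)\,a_N\Big(n,\ T(u)(m-nu),\ l-nf(u)-\nabla f(u)\cdot(m-nu)\Big).
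\]

Suppose that we ignore the factors $\gamma$ and $a_N$, and replace $u$ by $u+v$. Then the coordinates $x$ and $y$ become $T(u+v)(T(u)^{-1}x-tv)$ and
\[
y-\big(\nabla f(u+v)-\nabla f(u)\big)\cdot T(u)^{-1}x+t\big(f(u)-f(u+v)+\nabla f(u+v)\cdot v\big).
\]
Taylor's theorem therefore gives, for bounded $s$,
\begin{equation}\label{shear}
g_N\big(u+T(u)^{-1}s/N\big)=\big(\mathrm{Id}+O(1/N)\big)\,U_s\,g_N(u).
\end{equation}
The map $u\mapsto u+T(u)^{-1}s/N$ has Jacobian $1+O(1/N)$.

Let $X$ be the space of pairs $(\Lambda,\chi)$, where $\Lambda\subset\R^4$ is a lattice of covolume 1 and $\chi$ is a unitary character of $\Lambda$. The group $\SL_4(\R)$ acts on $X$. Put
\[
z_N(u)=g_N(u)\,(\Z^4,\chi_\theta),\qquad\text{where }\chi_\theta(n,m,l)=e(n\theta).
\]
Let $\langle\ ,\ \rangle$ be the bilinear form of $q_0$. The set
\[
\Lambda^\chi=\{\xi\in\R^4:e(\langle\xi,v\rangle)=\chi(v)\text{ for all }v\in\Lambda\}
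\]
is a coset of the dual lattice $\Lambda^*$. The map $(\Lambda,\chi)\mapsto\Lambda^\chi$ identifies $X$ with $(\SL_4(\R)\ltimes\R^4)/(\SL_4(\Z)\ltimes\Z^4)$, and it commutes with $a_R$ and $U_s$.

Let $\lambda(\Lambda,\chi)$ be the least length of a vector in $\Lambda^\chi$. Let $\alpha_j(\Lambda)$ be the reciprocal of the least covolume of a rank $j$ subgroup of $\Lambda$, so that $\alpha_0=\alpha_4=1$, and let $\alpha=\max_j\alpha_j$.

We will twice use the Remez inequality (\cite{bg}). It says that if a polynomial of degree at most $\ell$ has maximum modulus 1 on a disc, then its modulus is less than $\eta$ on a proportion $O_\ell(\eta^{1/\ell})$ of that disc.

\begin{lem}\label{linear}
Let $V=\bigwedge^j\R^4$, where $j\in\{1,2,3\}$. Every $U$-fixed vector $w\in V$ satisfies $a_Rw=Rw$. Moreover,
\[
\lim_{R\to\infty}\ \sup_{\|w\|=1}\int_{|s|\le1}\|a_RU_sw\|^{-3/2}\,ds=0 .
\]
\end{lem}

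\begin{proof}
Write $V=V_{-1}\oplus V_0\oplus V_1$, where $a_R$ acts on $V_i$ by $R^i$. We have $U_s=\exp Y_s$, where $Y_se_t=-s$, $Y_sx=-(s\cdot x)e_y$, and $Y_se_y=0$. Thus $Y_s$ maps $V_i$ to $V_{i+1}$.

For $s\ne0$, the map $Y_s$ is injective on $V_{-1}$. Also, no nonzero vector of $V_0$ is killed by all $Y_s$. Both facts are clear for $j=1$, and $j=3$ gives an isomorphic representation. For $j=2$, they follow from
\begin{gather*}
Y_s(e_t\wedge x)=-s\wedge x-(s\cdot x)\,e_t\wedge e_y,\\
Y_s(e_t\wedge e_y)=-s\wedge e_y,\qquad Y_s(e_1\wedge e_2)=(s_1e_2-s_2e_1)\wedge e_y .
\end{gather*}
Hence the $U$-fixed vectors are exactly those of $V_1$.

Now let $w=w_{-1}+w_0+w_1$ be a unit vector, and let $R\ge1$ and $|s|\le1$. We claim that $\|a_RU_sw\|\gg|s-s_0|$ for some $s_0=s_0(w)$ in the unit disc. If $\|w_{-1}\|$ is below a small constant, then the projection of $U_sw$ to $V_0\oplus V_1$ has norm $\gg1$. Otherwise, the $V_0$-component $w_0+Y_sw_{-1}$ is a uniformly bi-Lipschitz function of $s$, and we choose $s_0$ to minimize its norm. This proves the claim. As $3/2<2$, the integrands are uniformly integrable.

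The span of the vectors $U_sw$ contains a nonzero $U$-fixed vector. So the $V_1$-component of $U_sw$ is a nonzero polynomial in $s$, of degree at most 2. By compactness, its maximum on the disc is $\gg1$. By the Remez inequality, $\|a_RU_sw\|\ge R^{1/2}$ outside a set of measure $O(R^{-1/4})$. The lemma follows.
\end{proof}

\begin{lem}\label{moment}
The integral $\int_B\alpha(z_N(u))^{3/2}du$ is bounded as $N\to\infty$. If $\theta\notin\Z$, then so is $\int_B\lambda(z_N(u))^{-3/2}du$.
\end{lem}

\begin{proof}
We adapt the argument of \cite{emm}, Section 5. Put $\beta=3/2$. For a function $\varphi$ on $X$, let $\mathcal M\varphi(z)$ be the average of $\varphi(a_RU_sz)$ over $|s|\le1$. Fix $R\ge2$ so large that the supremum in Lemma \ref{linear} is at most $1/8$ for each $j$. Let $\omega\ge1$ bound the norms of the maps $(a_RU_s)^{\pm1}$ on all exterior powers.

For $1\le j\le3$, let $L\subset\Lambda$ be a subgroup attaining $\alpha_j(\Lambda)$. Suppose first that no other primitive subgroup $L'$ of rank $j$ has $\cov L'\le\omega^2\cov L$. Then $L$ remains minimal after $a_RU_s$ is applied, and so $\mathcal M\alpha_j^\beta\le\alpha_j^\beta/8$ at $\Lambda$. If such an $L'$ does exist, the inequality $\cov(L\cap L')\cov(L+L')\le\cov L\,\cov L'$ gives $\alpha_j^2\le\omega^2\alpha_{j-i}\alpha_{j+i}$ for some $i\ge1$. In either case,
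\[
\mathcal M\alpha_j^\beta\le\tfrac18\alpha_j^\beta+\omega^{2\beta}\max_{1\le i\le\min(j,4-j)}(\alpha_{j-i}\alpha_{j+i})^{\beta/2}.
\]
Put $\varphi=\sum_{j=0}^4\varepsilon^{j(4-j)}\alpha_j^\beta$. Then $\varepsilon^{j(4-j)}(\alpha_{j-i}\alpha_{j+i})^{\beta/2}\le\varepsilon^{i^2}\varphi$. For a small fixed $\varepsilon>0$, it follows that $\mathcal M\varphi\le\varphi/4+2$.

Similarly, either the shortest vector of $\Lambda^\chi$ remains shortest, or $\Lambda^*$ has a nonzero vector of length at most $2\omega^2\lambda$. The shortest nonzero vector of $\Lambda^*$ has length $1/\alpha_3$. Hence
\[
\mathcal M\lambda^{-\beta}\le\tfrac18\lambda^{-\beta}+(2\omega^3\alpha_3)^\beta .
\]
If $\theta\notin\Z$, we add a small positive multiple of $\lambda^{-\beta}$ to $\varphi$. In all cases, we then have $\mathcal M\varphi\le\varphi/3+2$.

Let $B_N$ be the neighborhood of $B$ of width $C/N$, for a large constant $C$, and put $\mathcal J(N)=\int_{B_N}\varphi(z_N(u))\,du$. In $\mathcal J(RN)$, substitute $u+T(u)^{-1}s/N$ for $u$. The new domain lies in $B_N$. Now average over $|s|\le1$ and use \eqref{shear}. A matrix $\mathrm{Id}+O(1/N)$ changes $\varphi$ by a factor $1+O(1/N)$, so
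\[
\mathcal J(RN)\le\tfrac12\mathcal J(N)+O(1)
\]
for all $N$ beyond some $N_0$. By continuity, $\mathcal J$ is bounded on $[N_0,RN_0]$; here we use that $\lambda>0$ when the character is nontrivial. Hence $\mathcal J$ is bounded on $[N_0,\infty)$.
\end{proof}

Let $D\subset B$ be a square. A \emph{limit measure} is a weak limit, along a sequence $N\to\infty$, of the distribution of $z_N(u)$ for $u$ uniform in $D$. By Lemma \ref{moment} and Mahler's criterion, these distributions are tight, so limit measures are probability measures. By \eqref{shear}, they are $U$-invariant.

\begin{lem}\label{irreducible}
Let $\nu$ be a limit measure. For $\nu$-almost every $(\Lambda,\chi)$, no $U$-invariant subspace of dimension $1$, $2$, or $3$ is spanned by vectors of $\Lambda$. If $\theta$ is irrational, then also $\Lambda^{\chi^k}\cap\R e_y=\emptyset$ for all $k\ge1$, almost everywhere.
\end{lem}

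\begin{proof}
Since $a_R^{-1}z_N=z_{N/R}$, Lemma \ref{moment} bounds $\int\alpha(a_R^{-1}z)^{3/2}d\nu(z)$ independently of $R$. Suppose that a subgroup of $\Lambda$ spans an invariant subspace as in the statement. The exterior product of a basis of this subgroup is fixed by $U$. So $\alpha(a_R^{-1}\Lambda)\to\infty$ as $R\to\infty$, by Lemma \ref{linear}. By Fatou's lemma, this happens only on a null set. For the second assertion, apply the same argument to $\lambda(\Lambda,\chi^k)^{-1}$, using Lemma \ref{moment} for $k\theta$.
\end{proof}

The $U$-invariant quadratic forms on $\R^4$ make up the plane $E$ spanned by $q_0$ and $t^2$. The next lemma is the only place where rational quadrics enter.

\begin{lem}\label{noquadric}
Suppose that the graph of $f$ meets every rational quadric in a set of area zero, and let $\nu$ be a limit measure. Then, for $\nu$-almost every $(\Lambda,\chi)$, no nonzero form in $E$ is integer-valued on $\Lambda$.
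\end{lem}

\begin{proof}
Call a form \emph{integral} if it is integer-valued on $\Lambda$. Suppose that $E$ is spanned by integral forms. Then the line $\R t^2$, which consists of the degenerate forms in $E$, is rational with respect to $\Lambda$. Hence so is the hyperplane $t=0$. By Lemma \ref{irreducible}, the integral forms in $E$ therefore form a cyclic group almost everywhere.

If the lemma fails, there are thus a number $C_0$ and a compact set $\Omega$ with $\nu(\Omega)>0$ such that, at each point of $\Omega$, this group is generated by a nonzero form $c_1q_0+c_2t^2$ with $|c_1|,|c_2|<C_0$. Extend $c_1,c_2$ to linear coordinates $c_1,\dots,c_{10}$ on all quadratic forms, with $c_3,\dots,c_{10}$ vanishing on $E$. Fix a small $\eta>0$, and put
\[
\|q\|=\max\big(\eta|c_1|/C_0,\ \eta|c_2|/C_0,\ |c_3|/\varepsilon,\ \dots,\ |c_{10}|/\varepsilon\big).
\]
Let $\mathcal O\subset X$ be the set where some primitive integral form has $\|q\|<\eta$, and where this is, up to sign, the only primitive integral form with $\|q\|\le1$. This set is open. It contains $\Omega$ when $\varepsilon$ is small, since otherwise a limit as $\varepsilon\to0$ would give a point of $\Omega$ with two independent integral forms in $E$. Fix such an $\varepsilon$. We will prove that
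\begin{equation}\label{goal}
\limsup_{N\to\infty}\ \operatorname{area}\{u\in B:z_N(u)\in\mathcal O\}\le C\eta^{1/500},
\end{equation}
with $C$ independent of $\eta$. This contradicts $\nu(\Omega)>0$. The $O$-constants below may depend on $\eta$ and $\varepsilon$.

Suppose that $z_N(u_0)\in\mathcal O$. Then there is a primitive integer form $p$ on $\Z^4$ for which the function $\phi(u)=\|p\circ g_N(u)^{-1}\|$ satisfies $\phi(u_0)<\eta$. Let $H\ge1$ be the largest modulus of a coefficient of $p$. We have $H=O(N^2)$. There are two cases.

\emph{Case 1: $\max\phi=1$ on some closed disc about $u_0$ of radius at most $N^{-1/100}$.} The function $\phi$ is the largest of the moduli of ten functions, whose derivatives of each fixed order are $O(N^4)$. On the disc, each of these differs from its Taylor polynomial of degree 500 by $o(1)$. By the uniqueness in the definition of $\mathcal O$, every point $u$ of the disc with $z_N(u)\in\mathcal O$ has $\phi(u)<\eta$. By the Remez inequality, such points fill a proportion at most $C_1\eta^{1/500}$ of the disc when $N$ is large, where $C_1$ is absolute. The Besicovitch covering theorem now shows that the points $u_0$ in Case 1 satisfy the bound in \eqref{goal}.

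\emph{Case 2: $\phi\le1$ on the disc about $u_0$ of radius $N^{-1/100}$.} We will show that $H=O(1)$. Let $P$ be the bilinear form of $p$, and put
\[
v(u)=(1,u,f(u)),\qquad\psi(u)=p(v(u)),\qquad P_{ij}(u)=P(\partial_iv,\partial_jv).
\]
We first note the following.
\begin{quote}
$(*)$ If $\psi$ and all $P_{ij}$ are $O(1)$ on a disc of small radius $r$, then $H=O(r^{-4})$.
\end{quote}
Indeed, the $P_{ij}$ are polynomials of degree at most 2 in $\nabla f$, and the values of $\nabla f$ cover a disc of radius $\gg r$. So the coefficients of $p(0,m,l)$ are $O(r^{-2})$. The remaining terms of $\psi$ have the form $A_0+A_1u_1+A_2u_2+A_3f(u)$, and their sum is $O(r^{-2})$ on the disc. A second difference gives $A_3=O(r^{-4})$. First differences then give the same bound for $A_1$ and $A_2$, and hence for $A_0$.

On the disc of Case 2, the coefficients of $p\circ g_N(u)^{-1}$ are $O(1)$. The coefficient of $t^2$ gives $\psi=O(N^{-2})$, the coefficients of the $x_ix_j$ give $P_{ij}=O(1)$, and the determinant gives $\det P=O(1)$. By $(*)$, we have $H=O(N^{1/25})$.

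The derivatives of $\psi$ of each fixed order are $O(H)$. So the Taylor polynomial of $\psi$ at $u_0$ of degree 300 is $O(N^{-2})$ on this disc. It follows that the derivatives of $\psi$ at $u_0$ of order at most 40 are $O(N^{-1})=O(H^{-3})$. Now consider the disc about $u_0$ of radius $r=r_0H^{-1/8}$, where $r_0$ is a small constant. On it, $\psi$ and its first two derivatives are $O(H^{-3}+Hr^{39})=O(H^{-3})$.

Let $e_l=(0,0,0,1)$ and $b(u)=P(v(u),e_l)$. We have
\[
\partial_i\psi=2P(v,\partial_iv),\qquad\partial_i\partial_j\psi=2P_{ij}+2b\,\partial_i\partial_jf .
\]
The basis $v,\partial_1v,\partial_2v,e_l$ has determinant 1. Computing in this basis gives
\[
\det P=-b^4\det\Hess f+O(1).
\]
Thus $b=O(1)$, and so $P_{ij}=O(1)$, on the disc of radius $r$. By $(*)$, we have $H=O(H^{1/2})$, that is, $H=O(1)$.

So the forms $p$ arising in Case 2 belong to a finite set that does not depend on $N$. For each of them, $u_0$ lies in the set where $\psi=O(N^{-2})$. The area of this set tends to the area of $\{\psi=0\}$, which is zero by hypothesis. This proves \eqref{goal}.
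\end{proof}

\begin{lem}\label{groups}
Let $\mathbf G$ be a connected algebraic $\Q$-subgroup of $\SL_4$ that contains a conjugate of $U$ and preserves no proper nonzero rational subspace. Then $\mathbf G$ acts irreducibly on $\C^4$, and it is either $\SL_4$ or the special orthogonal group of a nondegenerate rational form.
\end{lem}

\begin{proof}
The fixed space of the unipotent radical is nonzero, rational, and invariant. So it is the whole space, and $\mathbf G$ is reductive. For $s\ne0$, the Jordan blocks of $U_s$ have sizes 3 and 1. Hence some irreducible summand of $\C^4$ has dimension at least 3. A summand of dimension exactly 3 would be unique, and therefore rational. So $\C^4$ is irreducible and $\mathbf G$ is semisimple.

The irreducible semisimple subalgebras of $\mathfrak{sl}_4(\C)$ are $\mathfrak{sl}_4$, $\mathfrak{so}_4$, $\mathfrak{sp}_4$, and a copy of $\mathfrak{sl}_2$ inside $\mathfrak{sp}_4$. The last two are excluded, because in a symplectic unipotent matrix the blocks of each odd size come in pairs. In the orthogonal case, the invariant form is unique up to a scalar, so it can be taken to be rational.
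\end{proof}

\begin{proof}[Proof of Theorem \ref{equi}]
First we express $S_N$ as an average over $u$. For a continuous function $G$ of compact support on $\R^4\setminus\{0\}$, put
\[
\tilde G(\Lambda,\chi)=\sum_{v\in\Lambda\setminus\{0\}}\chi(v)G(v).
\]
This function is continuous. A fixed ball contains $O(\alpha(\Lambda))$ points of $\Lambda$ (\cite{emm}, Lemma 3.1), so $\tilde G=O(\alpha\max|G|)$, with a constant depending on the support of $G$. Fix a continuous function $\zeta\ge0$ of compact support on $\R^2$ with $\int\zeta=1$. Define $G_u$ to be zero for $t\le0$, and for $t>0$ by
\[
G_u\big(\gamma(u)(t,x,y)\big)=\det T(u)\;t^2\,\zeta(x)\,F\Big(t,\ u,\ y-\frac{|x|^2}{2t}\Big).
\]
Then $\int_B\int_{\R^4}G_u\,du=I(F)$.

Let $(\tau,w,\sigma)$ be the argument of $F$ in the term $(n,m,l)$ of $S_N$. Write $g_N(u)(n,m,l)=\gamma(u)(t,x,y)$. Then $t=\tau$ and $x=nT(u)(w-u)$. For bounded $x$, and $\tau$ in a compact subset of $(0,\infty)$, Taylor's theorem gives $y=\sigma+|x|^2/(2t)+O(1/N)$. Changing variables from $u$ to $x$, we obtain
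\[
\int_BG_u\big(g_N(u)(n,m,l)\big)\,du=N^{-2}\big(F(\tau,w,\sigma)+o(1)\big)
\]
uniformly. The left side vanishes unless $(\tau,w,\sigma)$ is close to the support of $F$.

Apply this first to a nonnegative $F$ that is at least 1 on a given compact set. Lemma \ref{moment} then shows that only $O(N^2)$ triples have $(\tau,w,\sigma)$ in that set. This proves part 1. It also lets us add up the errors for a general $F$, which gives
\begin{equation}\label{siegel}
S_N(F,\theta)=\int_B\tilde G_u(z_N(u))\,du+o(1).
\end{equation}

Next we identify the limit measures $\nu$. For irrational $\theta$, we view $X$ as $\mathcal G/\Gamma$, with $\mathcal G=\SL_4(\R)\ltimes\R^4$ and $\Gamma=\SL_4(\Z)\ltimes\Z^4$, as above. For rational $\theta$, the measure $\nu$ is supported on the closed orbit $\mathcal G/\Gamma$ of $(\Z^4,\chi_\theta)$, where now $\mathcal G=\SL_4(\R)$ and $\Gamma$ has finite index in $\SL_4(\Z)$.

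Ratner's theorem (\cite{ratner}) says that each $U$-ergodic component $\mu$ of $\nu$ is the invariant probability measure on a closed orbit of a closed subgroup containing $U$. For almost every component, we may choose a point $g\Gamma=(\Lambda,\chi)$ of this orbit that satisfies Lemma \ref{irreducible}, and also Lemma \ref{noquadric} in the situation of part 3. Write the orbit as $gL\Gamma$. Then $L\supset g^{-1}Ug$, and $L\cap\Gamma$ is a lattice in $L$.

Let $\mathbf L$ be the identity component of the Zariski closure of $L\cap\Gamma$. It is defined over $\Q$, and it normalizes the Lie algebra $\mathfrak l$ of $L$. By the Borel density theorem, in the form given by Dani (\cite{dani}), it contains every unipotent one-parameter subgroup of $L$. So it contains $g^{-1}Ug$. The first assertion of Lemma \ref{irreducible} passes from $\Lambda$ to $\Lambda^*$ by taking orthogonal complements. Hence Lemma \ref{groups} applies to the image $\mathbf G$ of $\mathbf L$ in $\SL_4$.

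Suppose that $\theta$ is irrational. By irreducibility, $\mathbf L$ contains either all translations or no nontrivial ones. In the second case $\mathbf L$ is semisimple, so by complete reducibility it fixes a point $\xi\in\Q^4$. Then $g\xi$ is fixed by $U$, so it lies in $\R e_y$. But if $k\xi\in\Z^4$, then $k\cdot g\xi\in\Lambda^{\chi^k}$, contrary to Lemma \ref{irreducible}. Thus $\mathbf L$ contains all translations. Conjugating the Lie algebra of $g^{-1}Ug$ by them shows that $\mathfrak l\cap\R^4\ne0$. This subspace is $\mathbf G$-invariant, so it is all of $\R^4$. Hence $\mu$ is invariant under multiplying $\chi$ by $e(\langle\xi,\cdot\rangle)$, for every $\xi\in\R^4$. It follows that $\int\tilde G\,d\nu=0$ for all $G$.

Suppose instead that we are in the situation of part 3. Lemma \ref{noquadric} excludes the orthogonal case, so $\mathbf L=\SL_4$. Then $\mathfrak l$ is a nonzero ideal, and $\nu$ is the Haar probability measure on $\mathcal G/\Gamma$. The functional $G\mapsto\int\tilde G\,d\nu$ is an $\SL_4(\R)$-invariant complex Radon measure on $\R^4\setminus\{0\}$. So it equals $c(\theta)\int G$ for some constant $c(\theta)$. Siegel's mean value theorem (\cite{siegel}) says that $c(0)=1$.

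In both cases, $\int\tilde G\,d\nu$ is the same for all limit measures. By Lemma \ref{moment}, the functions $\tilde G(z_N(u))$ are uniformly integrable, so their averages over any square $D$ converge to this common value. Finally, $G_u$ depends continuously on $u$, in the supremum norm, and the supports lie in a fixed compact set. Splitting the integral in \eqref{siegel} over small squares proves parts 2 and 3.
\end{proof}

\section{The 3-dimensional Case}\label{space}

We can now prove the main theorem. Its second condition is included in order to handle rational ellipsoids.

\begin{thm}\label{3d}
Let $K\subset\R^3$ be an oval that satisfies at least one of the following conditions:
\begin{enumerate}
\item $\partial K$ meets every rational quadric in a set of area zero;
\item the rational numbers in the additive group generated by $\{h(k):k\in\Z^3\setminus\{0\}\}$ have bounded denominators;
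\item $\partial K$ is real-analytic.
\end{enumerate}
Then $\liminf_{n\to\infty}\Delta(n)/n=-\infty$, where $n$ runs over the integers.
\end{thm}

\begin{proof}
We first reduce condition 3 to the other two. If an analytic $\partial K$ meets a rational quadric in positive area, then it lies in that quadric. So $K$ is an ellipsoid with a rational equation. Then $h(k)=z\cdot k+\sqrt{Q(k)}$, for a rational point $z$ and a rational quadratic form $Q$. A fixed positive integer multiple of $h(k)$ is an algebraic integer for all $k$, and so condition 2 holds.

For a positive integer $N$ and a function $G$ of $n$, write
\[
M_N(G)=\frac2N\sum_{n=1}^N\Big(1-\frac nN\Big)\frac{G(n)}n .
\]
We smooth at the scale $\delta=A/N$, where $A\ge1$ is fixed while $N\to\infty$.

\emph{The smoothed discrepancy.} The Fej\'er kernel $\sum_{|n|\le N}(1-|n|/N)e(n\theta)$ is nonnegative, and it equals $N$ when $\theta\in\Z$. So, for admissible $V$ and real $\gamma$,
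\[
\frac2N\sum_{n=1}^N\Big(1-\frac nN\Big)V(n)\cos2\pi n\gamma\ \ge\ \hat V(\gamma)-\frac{V(0)}N .
\]
Since $\sum_kb_k\hat\rho(\delta k)\ll1/\delta$, the expansion \eqref{exp3} gives
\begin{equation}\label{low}
\limsup_{N\to\infty}M_N(V\Delta_{A/N})\le-\sum_{0<|k|\le J}b_k\hat V(h(k))+\frac{C\,V(0)}A
\end{equation}
for every $J$. Here and below, $C$ depends only on $K$ and $\rho$.

\emph{The smoothing error.} Fix a continuous function $\zeta\ge0$ that equals 1 on $[0,1]$ and vanishes on $[2,\infty)$. Put
\[
G_N(n)=\sum_{a\in\Z^3}\zeta\big(N\dist(a,n\,\partial K)\big).
\]
By \eqref{tail}, we have $|\Delta-\Delta_{1/N}|\le G_N$. We claim the following, as $N\to\infty$.
\begin{enumerate}
\item[(a)] $M_N(G_N)\le C$.
\item[(b)] If $\theta$ is irrational, then $M_N\big(e(n\theta)G_N\big)\to0$ and $M_N\big(e(n\theta)(\Delta_{1/N}-\Delta_{A/N})\big)\to0$.
\item[(c)] Under condition 1, $M_N\big(e(n\theta)(\Delta-\Delta_{A/N})\big)\to0$ for every $\theta$.
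\end{enumerate}

Cover $\partial K$ by finitely many patches, each of which, after a signed permutation of the coordinates, is a graph as in Section \ref{near} with $K$ lying above it. By Theorem \ref{equi}(1), the number of pairs $(n,a)$ with $Q\le n\le2Q$ and $\dist(a,n\,\partial K)\le2A/Q$ is $O_A(Q^2)$. Summing over powers $Q$ of 2 proves (a). It also shows that the terms with $n\le\tau_0N$ contribute $O_A(\tau_0)$ to each mean in (b) and (c). We may therefore insert a continuous cutoff that removes small values of $n/N$.

Take a partition of unity near $\partial K$ that is subordinate to the patches, and consider one patch. For a lattice point $a=(m,l)$ near $n\,\partial K$, put
\[
\tau=n/N,\quad u=m/n,\quad\sigma=N\big(l-nf(u)\big),\quad\sigma'=\sigma\big/\sqrt{1+|\nabla f(u)|^2}.
\]
Let $\Psi(r)=\int_{x_1\le r}\rho(x)\,dx$. At the scale $1/N$, the surface $n\,\partial K$ is asymptotically flat. So, uniformly for bounded $\sigma$,
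\[
N\dist(a,n\,\partial K)=|\sigma'|+o(1),\qquad(1_{nK}*\rho_{A/N})(a)=\Psi(\sigma'/A)+o(1).
\]
Also, $a\in nK$ exactly when $\sigma\ge0$. Only $O_A(N^2)$ pairs $(n,a)$ are involved. Hence, up to $o(1)$, the patch contributes $S_N(F,\theta)$ to each of the three means in (b) and (c). Here $F$ is a continuous function of $(\tau,u)$ of compact support, multiplied respectively by
\[
\zeta(|\sigma'|),\qquad\Psi(\sigma')-\Psi(\sigma'/A),\qquad1_{\sigma\ge0}-\Psi(\sigma'/A).
\]
All three factors have compact support in $\sigma$. The first two are continuous, so (b) follows from Theorem \ref{equi}(2).

The third factor is bounded, and away from $\sigma=0$ it is continuous and odd in $\sigma$. So there are continuous functions $F_1$ and $F_2$ of compact support such that $F_1$ is odd in $\sigma$, $|F-F_1|\le F_2$, and $I(F_2)$ is as small as we please. Since $I(F_1)=0$, Theorem \ref{equi} gives $S_N(F_1,\theta)\to0$ and $S_N(F_2,0)\to I(F_2)$. This proves (c).

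\emph{Resonance.} We now show that
\begin{equation}\label{final}
\limsup_{N\to\infty}M_N(W\Delta)\le-\sum_{0<|k|\le J}b_k\hat W(h(k))+2C\,\hat W(0).
\end{equation}
Under condition 1, this follows from (c) and \eqref{low} with $V=W$, on letting $A\to\infty$.

Under condition 2, we may replace $K$ by an integer dilate, since this only restricts $n$ to a subsequence. So we may assume that every rational number in the group generated by the $h(k)$ is an integer. Then $V=W-\hat W(0)$ is admissible and has only irrational frequencies. By (b),
\begin{align*}
M_N(W\Delta)&\le M_N(W\Delta_{1/N})+M_N(WG_N)\\
&=\hat W(0)M_N(\Delta_{1/N})+M_N(V\Delta_{A/N})+\hat W(0)M_N(G_N)+o(1).
\end{align*}
Apply \eqref{low} to the first term, with the constant function $\hat W(0)$ and with $A=1$. Apply \eqref{low} as it stands to the second term, and apply (a) to the third. Letting $A\to\infty$ gives \eqref{final}.

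Finally, suppose that $\Delta(n)\ge-C'n$ for all $n$. Since $W$ is nonnegative with mean value $\hat W(0)$, the left side of \eqref{final} is at least $-C'\hat W(0)$. By \eqref{riesz}, we have $\hat W(h(k))\ge\frac12\hat W_k(0)\ge\frac14\hat W(0)$. Therefore
\[
\frac14\sum_{0<|k|\le J}b_k\le C'+2C
\]
for every $J$. This is false, because $b_k\gg|k|^{-2}$ and $k$ runs over $\Z^3\setminus\{0\}$.
\end{proof}

\begin{cor}\label{natural}
Let $K$ be an oval in $\R^2$, or an oval in $\R^3$ as in Theorem \ref{3d}. Then $\sum_{n\ge1}i_K(n)z^n$ has the unit circle as a natural boundary. In particular, $i_K$ does not agree with a quasi-polynomial for large $n$, and it satisfies no nontrivial linear recurrence with polynomial coefficients.
\end{cor}

\begin{proof}
The series has integer coefficients and radius of convergence 1. By the P\'olya--Carlson theorem (\cite{carlson}), either the unit circle is a natural boundary, or the series is a rational function whose poles are roots of unity. In the second case, $\Delta(n)$ is a quasi-polynomial for large $n$. Hlawka's bound then forces $\Delta(n)=O(1)$ if $d=2$, and $\Delta(n)=O(n)$ if $d=3$. This contradicts Theorem \ref{2d} or Theorem \ref{3d}.

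A recurrence would give a linear differential equation with polynomial coefficients for the series. The series could then be continued across all but finitely many points of the circle.
\end{proof}

\begin{exm}
$K$ is an ellipse or a 3-dimensional ellipsoid, with any center and any axes, or $K$ is the body $\sum_{i=1}^3(x_i^2+x_i^4)\le1$.
\end{exm}
These are analytic ovals, so Corollary \ref{natural} applies to them and to all of their images under invertible affine maps.

\begin{exm}
$K=rK_0$, where $K_0$ is an arbitrary oval in $\R^3$ and $r>0$.
\end{exm}
The group generated by the values of the support function of $K_0$ on $\Z^3$ is countable. So, for all but countably many $r$, the corresponding group for $K$ contains no nonzero rational number, and condition 2 holds. We do not know whether the excluded values of $r$ can be true exceptions.

\begin{exm}\label{cube}
$K=[0,1]^d+v$, where every coordinate of $v$ is irrational.
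\end{exm}
Each interval $[nv_i,nv_i+n]$ contains exactly $n$ integers, so $i_K(n)=n^d$ and $\Delta(n)=0$ for all $n\ge1$. For real $t$, however, the number of lattice points in $tK$ jumps by about $t^{d-1}$ when a single facet crosses a lattice hyperplane. Thus the discrepancy of a convex body can vanish at every integer while oscillating in between. Theorems \ref{2d} and \ref{3d} show that curvature prevents this.

\end{document}
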